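\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Intersection conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}

\title[Real flag manifolds and the intersection conjecture]
{Real flag manifolds and the intersection conjecture of Biran and Cornea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biran and Cornea conjectured that, in a point invertible symplectic manifold,
two monotone Lagrangian submanifolds with non-zero Floer homology over $\Z_2$ must intersect.
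We disprove this conjecture.
For a product of at least two copies of $\C P^{n-1}$,
and for the Grassmannian $\Gr_2(\C^n)$ with $n$ even,
we show that it holds if and only if $n$ is a power of two.
We also find arbitrarily many mutually disjoint wide Lagrangian submanifolds in Grassmannians,
and a counterexample in every even dimension greater than two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In 2009, Biran and Cornea \cite{BC} related the rigidity of monotone Lagrangian submanifolds
to the quantum homology of the ambient manifold.
A closed connected Lagrangian submanifold $L$ of $(M,\omega)$ is {\it monotone}
if $\omega$ is a positive multiple of the Maslov index $\mu$ on $\pi_2(M,L)$
and the minimal Maslov number $N_L$ is at least $2$.
Its Floer homology $HF(L)$ over $\Z_2$ is then defined.
One calls $L$ {\it narrow} if $HF(L)=0$,
and {\it wide} if $HF(L)\cong H_*(L;\Z_2)\otimes\Z_2[t,t^{-1}]$.
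A closed monotone symplectic manifold is {\it point invertible}
if the class of a point is a unit of its quantum homology over $\Z_2[q,q^{-1}]$.
Projective spaces, quadrics, Grassmannians and their monotone products have this property.

Two conjectures were posed in \cite{BC}.
The first says that a monotone Lagrangian submanifold is wide or narrow.
Hicks \cite{Hicks}, following an idea of Abouzaid and Auroux, gave an example which is neither.
The second is the subject of this paper.

\begin{conjecture}[{\cite[Conjecture~2]{BC}}]
If two monotone Lagrangian submanifolds of a point invertible manifold are disjoint,
then at least one of them is narrow.
\end{conjecture}

The conjecture is true for $\C P^n$ (\cite{BC}, see also Entov and Polterovich \cite{EP}).
Albers \cite{Albers} showed that two simply connected Lagrangian submanifolds
of $\C P^n\times\C P^n$ intersect.
Biran and Khanevsky \cite[Corollary~1.5]{BK} proved that, in a quadric,
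the standard Lagrangian sphere meets every non-narrow monotone Lagrangian submanifold.
Disjoint non-displaceable Lagrangian submanifolds are known in $S^2\times S^2$,
namely the antidiagonal and the tori of Fukaya, Oh, Ohta and Ono \cite{FOOO}.
They do not contradict the conjecture, because the monotone torus among them is narrow over $\Z_2$.
To our knowledge, no counterexample has been recorded.

One step of our proof uses a special case of a theorem of Ikawa, Iriyeh, Okuda, Sakai and Tasaki \cite{IIOST}.
A {\it real flag manifold} is the section of an adjoint orbit
by the $(-1)$-eigenspace of an involution of the Lie algebra.
They analyse the intersection of two such sections by combining the two sets of linear conditions.
It is never empty, and in regular position it is an orbit of a Weyl group.
We pair one real flag manifold
with a fibre bundle over a real flag manifold of a smaller space.
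The combined conditions now force the intersection into a hyperplane.
What remains there is a Weyl group orbit, and a single rotation removes it.

In Section~\ref{sec:Floer}, we collect facts on Floer homology and symplectic reduction.
In Section~\ref{sec:construction}, we construct the fibre bundles.
In Section~\ref{sec:intersection}, we study their intersections and prove the following theorem.

\begin{theorem}[Theorems~\ref{thm:odd}, \ref{thm:even} and \ref{thm:two}]\label{thm:1-1}
Let $M$ be the monotone product $(\C P^{n-1})^\nu$ with $n,\nu\ge2$,
or the Grassmannian $\Gr_2(\C^n)$ with $n\ge4$ even.
Then the intersection conjecture holds for $M$ if and only if $n$ is a power of two.
For all other $n$, the manifold $M$ contains two disjoint wide monotone Lagrangian submanifolds
with minimal Maslov numbers at least $3$, one of which is a real flag manifold.
\end{theorem}

Thus the conjecture fails already for $\C P^2\times\C P^2$.
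From Floer theory, the counterexamples use only Oh's spectral sequence and the K\"unneth formula.
The affirmative part relies on the generation theorem of Evans and Lekili \cite{EL}.
We do not decide the case of $\Gr_2(\C^n)$ with $n$ odd.

The conjecture cannot be repaired by assuming $b_2(M)=1$,
by requiring large minimal Maslov numbers,
or by allowing some fixed number of disjoint submanifolds.

\begin{theorem}\label{thm:many}
Let $k\ge2$.
Let $m_1,\dots,m_l$ be integers greater than $k$
whose pairwise greatest common divisors are less than $k$,
and let $n$ be a common multiple of $2m_1,\dots,2m_l$.
Then $\Gr_k(\C^n)$ contains $l$ mutually disjoint wide monotone Lagrangian submanifolds,
with minimal Maslov numbers $2m_1,\dots,2m_l$.
\end{theorem}

Theorem~\ref{thm:many} is proved in Subsection~\ref{sec:linear}.
In Section~\ref{sec:examples}, we give counterexamples
in which both submanifolds are simply connected.
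One of them lies in the quintic del Pezzo surface,
and it shows that the conjecture fails in every even dimension $\ge4$
(Proposition~\ref{prop:dP}).

\section{Monotone Lagrangian submanifolds and their Floer homology}
\label{sec:Floer}

Homology and cohomology have coefficients in $\Z_2$ unless we say otherwise.
A cohomology class is {\it decomposable} if it is a sum of products of classes of positive degree.

Let $L$ be monotone and put $N=N_L$.
Oh's spectral sequence \cite{Oh} starts from $H^*(L)\otimes\Z_2[t,t^{-1}]$ and converges to $HF(L)$.
Its $j$-th differential $\delta_j$ lowers the degree in $H^*(L)$ by $jN-1$
and satisfies the Leibniz rule (\cite{Buhovsky}, \cite{BC}).
The submanifold $L$ is wide exactly when all $\delta_j$ vanish.
In particular, $L$ is wide in each of the following cases.
\begin{enumerate}
\item[(W1)] The ring $H^*(L)$ is generated in degrees $\le N-2$.
\item[(W2)] $N$ is even and $H^*(L)$ vanishes in odd degrees.
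\end{enumerate}
By the K\"unneth formula, a product of wide Lagrangian submanifolds is wide whenever it is monotone.
Its minimal Maslov number is the greatest common divisor of those of the factors.
If $M$ is monotone with minimal Chern number $C_M$, then $N_L$ divides $2C_M$,
and every closed simply connected Lagrangian submanifold is monotone with $N_L=2C_M$.

Let $\C^{n\times k}$ be the space of $n\times k$ matrices with its standard symplectic form $\omega_0$.
The group $U(k)$ and its diagonal torus $T$ act from the right.
Put
\begin{align*}
Z_{U(k)}&=\{X\in\C^{n\times k}\mid X^*X=nI_k\},\\
Z_T&=\{X\in\C^{n\times k}\mid\text{each column of $X$ has length $\sqrt n$}\}.
\end{align*}
For $k<n$, symplectic reduction gives
$$
Z_{U(k)}/U(k)=\Gr_k(\C^n),\qquad Z_T/T=(\C P^{n-1})^k .
$$
We always use these reduced forms.
They are invariant under $U(n)$ and satisfy $[\omega]=\pi c_1$, and the minimal Chern number is $n$.
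In $\Gr_k(\C^n)$, quantum multiplication by the Schubert class $\sigma_{(1^k)}$
permutes the Schubert classes up to powers of $q$,
and the point class is $\sigma_{(1^k)}^{n-k}$ (see \cite{AW}).
Hence Grassmannians and their products are point invertible.

\begin{definition}
Let $k\le n$.
A closed connected Lagrangian submanifold $\Lambda$ of $\C^{n\times k}$ is
{\it admissible of index $N$}
if it is $U(k)$-invariant, lies in $Z_{U(k)}$,
and is monotone with $\omega_0=\frac\pi2\mu$ and $N_\Lambda=N$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $k<n$ and let $G$ be $U(k)$ or $T$.
If $\Lambda$ is admissible of index $N$,
then $\Lambda/G$ is a monotone Lagrangian submanifold of $Z_G/G$ with minimal Maslov number $N$.
Conversely, the preimage in $Z_{U(k)}$ of a monotone Lagrangian submanifold $L$ of $\Gr_k(\C^n)$
is admissible of index $N_L$.
\end{lemma}

\begin{proof}
Put $M=Z_G/G$.
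Reduction matches Lagrangian submanifolds $L\subset M$
with $G$-invariant Lagrangian submanifolds $\Lambda\subset Z_G$.
Every disc in $(M,L)$ lifts to a disc in $(Z_G,\Lambda)$ of the same area.
Along the lift, the pair $(T\C^{n\times k},T\Lambda)$ is the sum of the pull-back of $(TM,TL)$
and the constant pair $(\mathfrak g\otimes\C,\mathfrak g)$,
where $\mathfrak g$ is the Lie algebra of $G$.
So the Maslov indices agree too.
Finally, $Z_G$ is simply connected.
Therefore every element of $\pi_2(\C^{n\times k},\Lambda)\cong\pi_1(\Lambda)$
is represented by a disc in $Z_G$.
\end{proof}

\section{Lagrangian submanifolds fibred over real flag manifolds}
\label{sec:construction}

In this section, we introduce the two kinds of Lagrangian submanifolds that we shall separate.

We begin with the real flag manifolds.
For an antiunitary map $j$ of $\C^n$, the graph
$$
\Delta_j=\{([x],[jx])\mid x\ne0\}\subset\C P^{n-1}\times\C P^{n-1}
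$$
is the fixed point set of the anti-holomorphic involutive isometry
$([x],[y])\mapsto([j^{-1}y],[jx])$.
If $j^2=-1$, we call $j$ a {\it quaternionic structure}.
Then $jx\perp x$ for all $x$, and $j$-invariant subspaces have even dimension.
The $j$-invariant complex $2$-planes are called {\it quaternionic lines}.
They form the real flag manifold
$$
\mathcal H_j\cong\mathbb HP^{n/2-1}\subset\Gr_2(\C^n).
$$
Both $\Delta_j$ and $\mathcal H_j$ are simply connected, have minimal Maslov number $2n$,
and are wide by (W2).

For $n\ge3$, the real Grassmannian $\Gr_k(\R^n)$ has fundamental group $\Z_2$,
and half of a conjugation-invariant projective line has Maslov index $n$.
So it is monotone with minimal Maslov number $n$.
In particular, $\R P^{n-1}$ is wide by (W1).

Next we list three admissible submanifolds.
\begin{enumerate}
\item For $n\ge3$, let $P_n\subset\C^{n\times2}$ be the preimage of $\Gr_2(\R^n)$.
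It has index $n$.
\item Let $O_k=\sqrt k\,U(k)\subset\C^{k\times k}$.
It has index $2k$.
\item For $m>k$, put $V_{m,k}=\{A\in\C^{m\times k}\mid A^*A=mI_k\}$ and
$$
Q_m=\left\{\begin{bmatrix}A\\ B\end{bmatrix}\ \Big|\
A,B\in V_{m,k},\ \operatorname{span}B=\overline{\operatorname{span}A}\right\}
\subset\C^{2m\times k},
$$
where $\operatorname{span}$ denotes the column space.
It has index $2m$.
\end{enumerate}
Claim (1) follows from Lemma~\ref{lem:reduction}.
The manifold $Q_m$ is Lagrangian because it is the preimage of the real flag manifold
$\{(W,\overline W)\}$ of $\Gr_k(\C^m)\times\Gr_k(\C^m)$.
Writing $B=\bar Au$, we see that $Q_m\cong V_{m,k}\times U(k)$.
Hence $\pi_1(Q_m)\cong\Z$ is generated by multiplying one column of $B$ by $e^{\sqrt{-1}\theta}$.
This loop bounds a disc of area $\pi m$.
It is an orbit of a circle of unitary maps which preserve $Q_m$
and whose determinant has winding number $m$, so its Maslov index is $2m$.
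This proves (3), and the same computation proves (2).

Suppose that $\Lambda\subset\C^{n_0\times k}$ is admissible.
Stacking $r$ matrices, we regard $\Lambda^r$ as a subset of $\C^{rn_0\times k}$.
The matrices $X^*X$ add up under stacking, so $\Lambda^r$ is admissible of the same index.
For $n=2mr$ we put
$$
L_m=Q_m^r/U(k)\subset\Gr_k(\C^n),\qquad
L_m'=Q_m^r/T\subset(\C P^{n-1})^k .
$$

\begin{proposition}\label{prop:wide}
The following monotone Lagrangian submanifolds are wide:
\begin{enumerate}
\item $P_n/T\subset\C P^{n-1}\times\C P^{n-1}$, for $n\ge3$;
\item $O_k^r/U(k)\subset\Gr_k(\C^{kr})$, for $r\ge2$;
\item $L_m$ and $L_m'$, for $m>k$ and $r\ge1$.
\end{enumerate}
Their minimal Maslov numbers are $n$, $2k$ and $2m$, respectively.
\end{proposition}

The last assertion follows from Lemma~\ref{lem:reduction}.
We prove wideness in Subsection~\ref{sec:technical}.

\begin{remark}
For $k=1$, quotients of products of this kind are familiar;
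compare Castro, Li and Urbano \cite{CLU} and Oganesyan \cite{Oganesyan}.
Smith \cite{Smith21} used reduction from spaces of matrices
to construct monotone Lagrangian submanifolds and to study their Floer homology.
\end{remark}

\section{The intersection of two non-narrow Lagrangian submanifolds}
\label{sec:intersection}

In this section we prove Theorems~\ref{thm:1-1} and \ref{thm:many}.
After two lemmas of linear algebra, we treat separately the cases where
$n$ is odd, $n$ is even with an odd prime factor, and $n$ is a power of two.

\subsection{Linear conditions on the intersection}
\label{sec:linear}

Let $V\in\Gr_k(\C^n)$.
The {\it compression} to $V$ of a Hermitian operator on $\C^n$
is its restriction to $V$ followed by the orthogonal projection onto $V$.
The Hermitian operators with scalar compression form a real vector space $\mathfrak s(V)$.
Let $\Pi_a$ be the orthogonal projection onto the first $a$ coordinates.

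\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item An orthogonal projection of rank less than $k$ which belongs to $\mathfrak s(V)$ annihilates $V$.
\item If $V\in L_m$ and $a\le n$ is a multiple of $m$, then the compression of $\Pi_a$ is $a/n$.
\item If $k=2$ and $V\in\mathcal H_j$,
then $\mathfrak s(V)$ contains every Hermitian operator commuting with $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The compression of such a projection $\Pi$ is a singular scalar operator, hence zero.
So $|\Pi v|^2=\langle\Pi v,v\rangle=0$ for $v\in V$.

(2) Write $V=\operatorname{span}X$ with $X\in Q_m^r$.
Then $X^*X=nI_k$ and $X^*\Pi_aX=aI_k$.

(3) The compression commutes with $j|_V$, so its eigenspaces have even dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Proposition~\ref{prop:wide}, it suffices to show that $L_m\cap L_{m'}=\emptyset$
when $d=\gcd(m,m')<k$.
Choose a multiple $a$ of $m$ and a multiple $a'$ of $m'$
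with $0\le a'<a\le\operatorname{lcm}(m,m')$ and $a-a'=d$.
If $V\in L_m\cap L_{m'}$, then the projection $\Pi_a-\Pi_{a'}$ has rank $d<k$
and compression $d/n\ne0$.
This contradicts Lemma~\ref{lem:linear}~(1).
\end{proof}

\begin{lemma}\label{lem:Weyl}
Let $m\ge3$ be odd.
There are a complex hyperplane $E\subset\C^m$ and a quaternionic structure $j$ on $E$
with the following property:
if $W$ is a quaternionic line of $E$, then $\overline W$ is not a quaternionic line of $E$.
\end{lemma}

\begin{proof}
Write $m=2p+1$ and $\C^m=\C^{2p}\oplus\C e_m$.
Let $j_0$ be the quaternionic structure on $\C^{2p}$ with $j_0e_i=e_{p+i}$ for $1\le i\le p$.
Put $\mathcal H=\mathcal H_{j_0}$ and $W_i=\langle e_i,e_{p+i}\rangle_\C$.
Let $a$ act on $W_i$ by $e^{\sqrt{-1}t_i}$, where $t_i-t_{i'}\notin\frac\pi2\Z$ for $i\ne i'$.
Since $j_0$ commutes with complex conjugation, $\overline{a\mathcal H}=a^{-1}\mathcal H$.
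These two real flag manifolds are in regular position,
so they meet in a Weyl group orbit (\cite[Theorem~4.4]{IIOST}):
\begin{equation}\label{eq:Weyl}
a\mathcal H\cap\overline{a\mathcal H}=\{W_1,\dots,W_p\}.
\end{equation}
Here is a direct check.
If $W$ and $a^2W$ belong to $\mathcal H$, then $j_0a=a^{-1}j_0$ gives $a^4W=W$.
The eigenspaces of $a^4$ are the $W_i$, and each $W\cap W_i$ is $j_0$-invariant.
Hence $W$ is one of the $W_i$.

Now put $f=(e_1+\dots+e_{2p})/\sqrt{2p}$ and $E_0=\langle f,e_m\rangle_\C^\perp$.
Define $\rho\in U(m)$ by
$$
\rho|_{E_0}=\mathrm{id},\qquad
\rho e_m=\frac{e_m+\sqrt{-1}f}{\sqrt2},\qquad
\rho f=\frac{f+\sqrt{-1}e_m}{\sqrt2}.
$$
Let $E=\rho\,\C^{2p}$ and $j=(\rho a)j_0(\rho a)^{-1}$.
Suppose that $W$ and $\overline W$ both belong to $\rho a\mathcal H$.
Then $W$ is orthogonal to $\rho e_m$ and to $\overline{\rho e_m}$.
So $W$ and $\overline W$ lie in $E_0$, where $\rho$ is the identity.
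Thus both belong to $a\mathcal H$, and $W=W_i$ for some $i$ by \eqref{eq:Weyl}.
This is impossible, since $e_i\notin E_0$.
\end{proof}

In the next two subsections, $E$ and $j$ are as in Lemma~\ref{lem:Weyl},
and $e$ is a unit normal vector of $E$.

\subsection{Odd case}
\label{sec:odd}

Extend $j$ to an antiunitary map $j_1$ of $\C^m$ by
$$
j_1(u+\zeta e)=ju+\bar\zeta e\qquad(u\in E,\ \zeta\in\C).
$$
Since $u\perp ju$, we have $\langle x,j_1x\rangle=\zeta^2$ for $x=u+\zeta e$.
Therefore, for $x\ne0$,
\begin{equation}\label{eq:orthogonal}
x\perp j_1x\quad\Longrightarrow\quad
\langle x,j_1x\rangle_\C\text{ is a quaternionic line of }E,
\end{equation}
where $\langle\ ,\ \rangle_\C$ denotes the complex span, as above.

\begin{theorem}\label{thm:odd}
If $n\ge3$ is odd and $\nu\ge2$, then $(\C P^{n-1})^\nu$ contains
two disjoint wide monotone Lagrangian submanifolds with minimal Maslov numbers at least $n$.
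One of them is a real flag manifold.
\end{theorem}

\begin{proof}
Take $m=n$.
The submanifold $P_n/T$ consists of the pairs of orthogonal lines
whose sum $W$ satisfies $\overline W=W$.
By \eqref{eq:orthogonal} and Lemma~\ref{lem:Weyl}, it is disjoint from $\Delta_{j_1}$.
It is wide by Proposition~\ref{prop:wide}.
This settles the case $\nu=2$.
For $\nu>2$, multiply both submanifolds by $(\R P^{n-1})^{\nu-2}$.
\end{proof}

\subsection{Even case}
\label{sec:even}

\begin{theorem}\label{thm:even}
Let $n$ be even and not a power of two, and let $\nu\ge2$.
Then each of $\Gr_2(\C^n)$ and $(\C P^{n-1})^\nu$ contains
two disjoint wide monotone Lagrangian submanifolds with minimal Maslov numbers at least $6$.
One of them is a real flag manifold.
\end{theorem}

\begin{proof}
Write $n=2mr$ with $m\ge3$ odd, and take $k=2$.
The formula
$$
(u+\zeta e,\ u'+\zeta'e)\longmapsto(ju-\bar\zeta'e,\ ju'+\bar\zeta e)
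\qquad(u,u'\in E,\ \zeta,\zeta'\in\C)
$$
defines a quaternionic structure on $\C^m\oplus\C^m$.
Let $j_2$ be the sum of $r$ copies of it, acting on $\C^n=(\C^m)^{2r}$.
We write $E^{(i)}$ and $e^{(i)}$ for the copies of $E$ and $e$ in the $i$-th summand.

We claim that $\mathcal H_{j_2}\cap L_m=\emptyset$.
Suppose that $V$ lies in the intersection.
The orthogonal projection onto $E^{(1)}$ commutes with $j_2$.
By Lemma~\ref{lem:linear}~(2) and (3), both this projection and $\Pi_m$ belong to $\mathfrak s(V)$.
Their difference is the projection onto $\C e^{(1)}$, which has rank one.
Hence $V\perp e^{(1)}$ by Lemma~\ref{lem:linear}~(1).
Since $V$ is $j_2$-invariant, it is also orthogonal to $j_2e^{(1)}=e^{(2)}$.

Let $W$ and $W'$ be the images of $V$ in the first and second summands.
We have just shown that they are also the images of $V$
under the projections onto $E^{(1)}$ and $E^{(2)}$.
So they are $j$-invariant subspaces of $E$.
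On the other hand, the definition of $Q_m$ gives $\dim W=2$ and $W'=\overline W$.
This contradicts Lemma~\ref{lem:Weyl} and proves the claim.

If $([x],[j_2x])$ were a point of $L_m'$,
then the sum of these two lines would lie in $\mathcal H_{j_2}\cap L_m$.
Therefore $\Delta_{j_2}\cap L_m'=\emptyset$ in $\C P^{n-1}\times\C P^{n-1}$.
By Proposition~\ref{prop:wide}, $L_m$ and $L_m'$ are wide with minimal Maslov number $2m$.
For $\nu>2$, multiply $\Delta_{j_2}$ and $L_m'$ by $(\R P^{n-1})^{\nu-2}$.
The products have minimal Maslov numbers $n$ and $2m$.
\end{proof}

\subsection{The case of a power of two}
\label{sec:two}

In this subsection, $\mathbb F$ is the algebraic closure of $\Z_2$.
Quantum cohomology and Floer homology are taken over $\mathbb F$, with $q=t=1$.
This does not affect whether a Floer homology group vanishes.
Let $\mathcal F(M)$ be the Fukaya category of orientable monotone Lagrangian submanifolds,
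and let $M^-$ denote $(M,-\omega)$.
We use the following results.

\begin{theorem}[Evans and Lekili \cite{EL}]\label{thm:EL}
Let $M$ be a closed simply connected monotone symplectic manifold
with a Hamiltonian action of a compact connected Lie group $K$
whose integral cohomology is torsion-free.
Suppose that the zero set $O$ of the moment map is a single free orbit
and a monotone Lagrangian submanifold.
\begin{enumerate}
\item The object $O\times O$ of $\mathcal F(M^-\times M)$ is quasi-isomorphic
to a twisted complex built from shifted copies of the diagonal.
\item Decompose the split-closure of $\mathcal F(M)$ according to the local factors of $QH^*(M;\mathbb F)$.
Then $O$ split-generates every summand in which it is non-zero.
\end{enumerate}
\end{theorem}

The twisted complex in (1) is the image of the resolution of the zero section of $T^*K$
by cotangent fibres, under the functor that \cite{EL} associates with the action.

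\begin{theorem}\label{thm:two}
Let $M$ be a monotone product of Grassmannians $\Gr_{k_i}(\C^{n_i})$,
where $1\le k_i<n_i$ and all $k_i$ and $n_i$ are powers of two.
Then any two non-narrow monotone Lagrangian submanifolds of $M$ intersect.
\end{theorem}

\begin{proof}
Consider first one factor $\Gr_k(\C^n)$, and write $n=kr$.
Let $U(k)^{r-1}$ act on the first $r-1$ summands of $\C^n=(\C^k)^r$.
Write $X\in Z_{U(k)}$ as a column of square blocks $X_1,\dots,X_r$.
Up to a constant factor, the moment map is $(X_iX_i^*-kI_k)_{i<r}$.
Since $\sum_iX_i^*X_i=nI_k$, its zero set is $O_k^r/U(k)$.
This is a single free orbit, and it is wide by Proposition~\ref{prop:wide}.
Taking products, we obtain a wide orbit $O\subset M$ as in Theorem~\ref{thm:EL}.

The ring $QH^*(\Gr_k(\C^n);\mathbb F)$ is generated by the coefficients
of monic polynomials $f$ and $g$ of degrees $k$ and $n-k$,
subject to $f(z)g(z)=z^n+1$ (see \cite{ST}).
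As $z^n+1=(z+1)^n$, this ring has exactly one homomorphism to $\mathbb F$.
The same holds for the tensor product $QH^*(M;\mathbb F)$, which is therefore local.
By Theorem~\ref{thm:EL}~(2), $O$ split-generates $\mathcal F(M)$.

Let $L$ be a non-narrow monotone Lagrangian submanifold of $M$.
The number $N_L\ge2$ divides $2C_M$, which is a power of two, so $N_L$ is even.
Since $M$ is simply connected, $L$ is orientable.
The count of Maslov index $2$ discs through a point of $L$
is then an eigenvalue of quantum multiplication by $c_1(M)$ (\cite{Auroux}, \cite{Sheridan}).
It vanishes because $c_1(M)$ is even.
The same applies to $O$.
Thus $HF(L,O)$ is defined.
It is non-zero, because $L$ is a non-zero object and $O$ split-generates.

Now suppose that $L$ and $L'$ are non-narrow and disjoint.
Then $L\times L'$ misses the diagonal of $M^-\times M$,
so its Floer homology with the diagonal vanishes.
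Theorem~\ref{thm:EL}~(1) gives $HF(L\times L',O\times O)=0$.
By the K\"unneth formula, however, this space has dimension
$\dim HF(L,O)\cdot\dim HF(L',O)>0$.
\end{proof}

\subsection{Technical lemmas}
\label{sec:technical}

It remains to prove Proposition~\ref{prop:wide}.
The idea of constraining Oh's spectral sequence by symmetries is due to Smith \cite{Smith20}.
We apply it to $\Lambda$ rather than to its quotient.

\begin{lemma}\label{lem:criterion}
Let $k<n$, and let $\Lambda\subset\C^{n\times k}$ be admissible of index $N<2n$.
Let $G$ be $U(k)$ or $T$, and let $\pr:\Lambda\to L=\Lambda/G$ be the projection.
Assume the following.
\begin{enumerate}
\item The ring $H^*(L)$ is generated in degrees $\le N-1$.
\item For every $y\in H^{N-1}(L)$, the class $\pr^*y$ is a sum of a decomposable class
and classes $\gamma^*v-v$, where $v\in H^{N-1}(\Lambda)$ and $\gamma\in U(n)$ preserves $\Lambda$.
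\end{enumerate}
Then $L$ is wide.
\end{lemma}

\begin{proof}
By (1), the Leibniz rule and the degrees of the differentials,
it suffices to show that $\delta_1:H^{N-1}(L)\to H^0(L)=\Z_2$ vanishes.

We recall the description of this map from the pearl complex \cite{BC}.
Take a generic compatible almost complex structure $J$ on $M=Z_G/G$ and a generic point $x_0\in L$.
Let $\mathcal P$ be the space of $J$-holomorphic discs $(D,\partial D,1)\to(M,L,x_0)$
of Maslov index $N$, modulo $\mathrm{Aut}(D,1)$.
These discs have minimal area.
Hence they are simple \cite{Lazzarini} and no disc bubbling occurs.
No sphere bubbling occurs either, since $N<2n=2C_M$.
So $\mathcal P$ is a closed manifold of dimension $N-2$.
The group $\mathrm{Aut}(D,1)$ is contractible,
so the discs can be parametrized by a continuous map $u:\mathcal P\times D\to M$.
Then
$$
\delta_1y=\langle y,\ u_*[\mathcal P\times\partial D]\rangle .
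$$

Choose $X_0\in\Lambda$ over $x_0$.
Since $\mathcal P\times D$ deformation retracts onto $\mathcal P\times\{1\}$,
the map $u$ has a lift $\hat u:\mathcal P\times D\to Z_G$ with $\hat u(\,\cdot\,,1)=X_0$.
This lift is unique up to homotopy through such lifts.
Put
$$
\eta=\hat u_*[\mathcal P\times\partial D]\in H_{N-1}(\Lambda),
\qquad\text{so that}\qquad
\delta_1y=\langle\pr^*y,\eta\rangle .
$$
The class $\eta$ has two properties.

First, it annihilates decomposable classes.
Indeed, $\hat u|_{\mathcal P\times\partial D}$ factors through
$(\mathcal P\times\partial D)/(\mathcal P\times\{1\})$.
This space is a reduced suspension, so products of classes of positive degree vanish on it.

Second, $\eta$ is independent of $(J,X_0)$.
As $\Lambda$ is connected, two choices can be joined by a generic path.
The path gives a cobordism between the spaces $\mathcal P$, which is compact for the reasons above,
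and the lift can be constructed over the whole cobordism.
An element $\gamma\in U(n)$ preserving $\Lambda$ acts on the principal bundle $Z_G\to M$
and induces a symplectomorphism of $M$.
It carries the construction for $(J,X_0)$ to that for $(\gamma_*J,\gamma X_0)$.
Hence $\gamma_*\eta=\eta$.

By (2), these two properties give $\delta_1y=0$.
\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $G$ be $U(k)$ or $T$.
The ring $H^*(Q_m^r/G)$ is generated in degrees $\le2m-1$.
If $r=1$, it is generated in degrees $\le2k$.
\end{lemma}

\begin{proof}
Write a point of $Q_m^r$ as $(A_1,B_1,\dots,A_r,B_r)$.
We begin with $G=T$.
The matrix $A_1$ defines a fibration of $Q_m^r/T$ over the flag manifold $F=V_{m,k}/T$.
Let $\ell_i$ be the line bundle on $F$ spanned by the $i$-th column of $A_1$.
The classes $c_1(\ell_i)$ generate $H^*(F)$.

Choose the columns of $B_1,A_2,B_2,\dots,B_r$ one after another.
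This presents $Q_m^r/T$ as a tower of $k(2r-1)$ sphere bundles over $F$.
The $i$-th column of a matrix ranges over the sphere bundle of $\ell_i^*\otimes\xi$,
where $\xi$ is the orthogonal complement of the preceding $i-1$ columns of that matrix.
The complement is taken in $\C^m$ for $A_s$, and in $\overline{\operatorname{span}A_s}$ for $B_s$.

Every $i$-th column spans a line bundle isomorphic to $\ell_i$,
and conjugation does not change Chern classes modulo $2$.
Hence $\xi$ has the same rank and the same mod $2$ Chern classes as
$$
\xi_0=(\ell_1\oplus\dots\oplus\ell_{i-1})^\perp\subset\C^m
\qquad\text{or}\qquad
\xi_0=\ell_i\oplus\dots\oplus\ell_k ,
$$
respectively.
In both cases $\ell_i\subset\xi_0$, so $\ell_i^*\otimes\xi_0$ has a nowhere vanishing section.
It follows that the mod $2$ Euler class of $\ell_i^*\otimes\xi$ is zero.
By the Gysin sequence, each stage of the tower doubles the dimension of the cohomology
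and adds one ring generator, whose degree is the dimension of the sphere.
That dimension is at most $2m-1$ for $A_s$ and at most $2k-1$ for $B_s$.
This proves the lemma for $G=T$, and it gives
$$
\dim H^*(Q_m^r/T)=2^{k(2r-1)}\dim H^*(F).
$$

The maps $Q_m^r/T\to Q_m^r/U(k)$ and $F\to\Gr_k(\C^m)$
are full flag bundles of complex vector bundles of rank $k$.
Each multiplies the dimension of the cohomology by $k!$.
Therefore
$$
\dim H^*(Q_m^r/U(k))=2^{k(2r-1)}\dim H^*(\Gr_k(\C^m)).
$$
The fibre of $Q_m^r/U(k)\to\Gr_k(\C^m)$ is $V_{m,k}^{r-1}\times U(k)^r$,
whose cohomology has dimension $2^{k(2r-1)}$.
So the Serre spectral sequence of this fibration collapses.
The cohomology rings of $\Gr_k(\C^m)$, $U(k)$ and $V_{m,k}$
are generated in degrees at most $2k$, $2k-1$ and $2m-1$, respectively.
The lemma follows for $G=U(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
(1) The manifold $P_n/T$ is the projective bundle
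of the complexified tautological bundle over $\Gr_2(\R^n)$.
Its cohomology is generated by the Stiefel--Whitney classes $w_1,w_2$
and the first Chern class $h$ of the tautological line bundle.
For $n\ge4$ we apply (W1).
For $n=3$ the base is $\R P^2$, so $H^2(P_3/T)$ is spanned by $w_1^2$ and $h$.
Since $\pr^*h=0$, Lemma~\ref{lem:criterion} applies.

(3) Condition (1) of Lemma~\ref{lem:criterion} holds by Lemma~\ref{lem:cohomology}.
The ring $H^*(Q_m)=H^*(V_{m,k}\times U(k))$ is an exterior algebra
with exactly one generator $v$ of degree $2m-1$.
Let $v_i$ be the pull-back of $v$ from the $i$-th factor of $Q_m^r$.
For $y\in H^{2m-1}(Q_m^r/G)$ we can write
$$
\pr^*y\equiv\sum_{i=1}^r a_iv_i\qquad(a_i\in\Z_2)
$$
modulo decomposable classes.
The diagonal map $Q_m\to Q_m^r$ is $G$-equivariant.
So the restriction of $\pr^*y$ to the diagonal comes from $H^{2m-1}(Q_m/G)$.
This restriction is decomposable by Lemma~\ref{lem:cohomology}, because $2k<2m-1$.
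Hence $\sum_ia_i=0$, and $\pr^*y\equiv\sum_ia_i(v_i-v_1)$.
Finally, $v_i=\gamma_i^*v_1$ for a permutation $\gamma_i\in U(n)$ of the factors.
Thus condition (2) of Lemma~\ref{lem:criterion} holds.

(2) The quotient $O_k^r/U(k)$ is diffeomorphic to $U(k)^{r-1}$,
whose cohomology is generated in degrees $\le2k-1$.
The ring $H^*(O_k)$ has exactly one generator of degree $2k-1$, and $O_k/U(k)$ is a point.
So the argument for (3) applies without change.
\end{proof}

\section{Examples}
\label{sec:examples}

We first write out the smallest case of Theorem~\ref{thm:odd}.
Then we give two pairs of simply connected Lagrangian submanifolds which violate the conjecture.

\subsection{The case $M=\C P^2\times\C P^2$}

Let $R\subset\C P^2$ be a unitary image of $\R P^2$ which does not contain $[0:0:1]$.
Put
\begin{align*}
L&=\{(\ell,\ell')\mid\ell\perp\ell',\ (\ell\oplus\ell')^\perp\in R\},\\
L'&=\{([x_1:x_2:x_3],[-\bar x_2:\bar x_1:\bar x_3])\}.
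\end{align*}
Then $L$ is congruent to $P_3/T$.
It is an $S^2$-bundle over $\R P^2$ with $N_L=3$.
The real flag manifold $L'$ is diffeomorphic to $\C P^2$ and has $N_{L'}=6$.
Both are wide.
The two lines of a point of $L'$ are orthogonal only if $x_3=0$,
and then their orthogonal complement is $[0:0:1]$.
Hence $L\cap L'=\emptyset$.

\subsection{The case $M=(\C P^{m-1})^4$ with $m\ge3$ odd}

Take $k=2$, and regard $Q_m$ as a subset of $\C^{m\times4}$ by placing $A$ and $B$ side by side.
It is invariant under the diagonal torus of $U(4)$, and its quotient is the Lagrangian submanifold
$$
L=\{(\ell_1,\ell_2,\ell_3,\ell_4)\mid
\ell_1\perp\ell_2,\ \ell_3\perp\ell_4,\ \ell_3\oplus\ell_4=\overline{\ell_1\oplus\ell_2}\}.
$$
This is a $\C P^1\times\C P^1$-bundle over $\Gr_2(\C^m)$.
By \eqref{eq:orthogonal} and Lemma~\ref{lem:Weyl}, it is disjoint from $\Delta_{j_1}\times\Delta_{j_1}$.
Both submanifolds are simply connected, and both are wide by (W2).
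So the theorem of Albers quoted in Section~\ref{sec:introduction}
does not extend from two factors to four.

\subsection{The case of the quintic del Pezzo surface}

The space of equilateral pentagons
$$
M=\{(x_1,\dots,x_5)\in(S^2)^5\mid x_1+\dots+x_5=0\}/SO(3),
$$
with its reduced form, is the monotone blow-up of $\C P^2$ at four points.
Let $S$ and $S'$ be the images in $M$ of the linear sections $x_1+x_2=0$ and $x_3+x_4=0$.
On the first section, $(x_1,x_2)$ runs over the antidiagonal
and $(x_3,x_4,x_5)$ runs over a single free isotropic orbit.
So $S$ is a Lagrangian sphere, and likewise $S'$.
This model and these spheres are well known; see Seidel \cite{Seidel}.
The spheres are disjoint because $x_5\ne0$, and they are wide by (W2).
It remains to check the hypothesis of the conjecture.

\begin{proposition}\label{prop:dP}
The manifold $M$ is point invertible.
Consequently, the intersection conjecture fails in every even dimension $\ge4$.
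\end{proposition}

\begin{proof}
Let $H,E_1,\dots,E_4$ be the standard basis of $H_2(M;\Z)$.
Put $\Sigma=E_1+\dots+E_4$, so that $c=3H-\Sigma$ is dual to $c_1(M)$.
For $d=2,3,4$, let $B_d$ be the set of classes $\beta$ with $c\cdot\beta=d$
whose count of rational curves through $d-1$ general points is non-zero.
Each of these counts equals $1$, and (see \cite{GP})
\begin{align*}
B_2&=\{H-E_i\}\cup\{2H-\Sigma\},\\
B_3&=\{H\}\cup\{2H-\Sigma+E_i\},\\
B_4&=\{2H-E_i-E_{i'}\mid i<i'\}\cup\{3H-\Sigma-E_i\}.
\end{align*}
These sets have $5$, $5$ and $10$ elements.
The elements of $B_2$ add up to $2c$, and those of $B_3$ add up to $3c$.
Writing $1$ for $[M]$, we obtain over $\Z$
\begin{align*}
[pt]*c&=\sum_{\beta\in B_2}2\beta\,q^2+\sum_{\beta\in B_3}3\,q^3=4c\,q^2+15\,q^3,\\
[pt]*[pt]&=\sum_{\beta\in B_3}\beta\,q^3+\sum_{\beta\in B_4}q^4=3c\,q^3+10\,q^4 .
\end{align*}
Modulo $2$ this gives $[pt]*[pt]*[pt]=q^6$, so $M$ is point invertible.
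Thus $S$ and $S'$ form a counterexample in dimension four.
In higher dimensions, multiply $M$ by copies of $S^2$, scaled so that the product is monotone,
and multiply $S$ and $S'$ by their equators.
\end{proof}

The bound on the dimension is sharp.
The only point invertible surface is $S^2$, and any two circles bisecting its area meet.

\end{document}
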